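\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lem}{Lemma}
\newtheorem{Th}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Positive exact currents on Kato surfaces]{On Positive Exact Currents on Kato Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Keywords: Kato surface, closed positive current, K\"ahler rank, three lines theorem.\\
AMS Classification: 32J15, 32U40, 32H50}

\begin{abstract}
Toma determined the cone of positive exact $(1,1)$-currents on every Kato surface. We give a short proof of his result. For all three types of Kato surfaces, the three lines theorem shows that the potential of such a current is constant along the leaves of the natural foliation. What remains is a question in one variable.
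\end{abstract}

\maketitle

\section{Introduction}

By work of Harvey and Lawson \cite{HL83} and of Lamari \cite{Lam99}, a compact complex surface is K\"ahler exactly when its cone of positive $d$-exact $(1,1)$-currents is zero. This cone was described in \cite{HL83} for elliptic, Hopf and Inoue surfaces, and by Toma \cite{Tom08} for Kato surfaces. It is a half-line on Enoki surfaces. On the other Kato surfaces it is parametrised by periodic functions of one real variable.

The purpose of this note is a short proof of Toma's description, which is stated in full in Theorems \ref{enoki}, \ref{intermed} and \ref{IH} below (Theorems 10--12 of \cite{Tom08}). We also recover its corollary:

\begin{Th}\label{foliated}
Let $X$ be a non-K\"ahler compact complex surface whose minimal model is an elliptic, Hopf, Inoue or Kato surface. There is a holomorphic foliation on $X$ with the following properties.

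(a) Every positive $d$-exact $(1,1)$-current on $X$ is foliated.

(b) If the minimal model is not a parabolic Inoue surface, then every positive $d$-closed $(1,1)$-current on $X$ is foliated.
\end{Th}

The problem is to find the plurisubharmonic solutions of $u\circ f=u-c$, where $f$ is a polynomial map with an attracting fixed point. The proof in \cite{Tom08} first shows that $dd^cu$ is foliated. This takes a separate mass estimate for each type of surface, each resting on the vanishing of a Lelong number. Further arguments with the derivatives of $u$ then show that $u$ is constant on the leaves. I know of no other proof; the later papers \cite{CT20}, \cite{CT22} quote this one.

Here all these steps are replaced by one observation. If $f^n$ sends a set into a fixed compact set, then $u=u\circ f^n+nc$ is at most $O(n)$ on that set. The leaves are parametrised by $\C$, and $f^n$ does this to strips whose width grows faster than $n$. So $u$ is constant on the leaves, by the three lines theorem and Liouville's theorem.

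The reduction to $f$ (Propositions \ref{potential} and \ref{dictionary}) and the concluding use of density and semicontinuity follow \cite{Tom08}; we include proofs. Liouville's theorem has been applied before to automorphic plurisubharmonic functions which are assumed negative, for instance in \cite[\S4.2]{AD22}. The point here is that no such bound has to be assumed.

A proof of the Global Spherical Shell Conjecture has recently been announced \cite{OAI26}, \cite{Li26}. Granting it, Theorem \ref{foliated} covers all non-K\"ahler compact surfaces. We make no use of it.

\section{The K\"ahler rank}

We write $dd^c=\frac i\pi\partial\bar\partial$, and we do not count $-\infty$ as a plurisubharmonic function. Two standard facts will be used repeatedly.
\begin{enumerate}
\item[(P1)] Plurisubharmonic functions which agree almost everywhere are equal.
\item[(P2)] A plurisubharmonic function on a punctured neighbourhood of a point of a smooth surface extends plurisubharmonically to that point \cite{GR56}.
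\end{enumerate}

Let $X$ be a compact complex surface, $\tilde X$ its universal cover and $P_{bdy}(X)$ its cone of positive $d$-exact $(1,1)$-currents.

\begin{Def}[\cite{Tom08}]
The {\em modified K\"ahler rank} of $X$ is two if $P_{bdy}(X)=\{0\}$, zero if $P_{bdy}(X)$ is a half-line, and one in all other cases.
\end{Def}

\begin{Prop}\label{potential}
A current $T$ on $X$ belongs to $P_{bdy}(X)$ if and only if its lift to $\tilde X$ is $dd^cu$ for a plurisubharmonic function $u$ such that, for each $g\in\pi_1(X)$, the functions $u\circ g$ and $u$ differ by a constant.
\end{Prop}

\begin{proof}
Given $u$, the current $d^cu$ descends to a primitive of $T$. Conversely let $T=dS$ with $S$ real, so that $\bar\partial S^{0,1}=0$. The Fr\"olicher spectral sequence of a compact surface degenerates at $E_1$ \cite[IV.2]{BHPV}, so $H^1(X,\C)\to H^1(X,\mathcal O_X)$ is onto. Hence $S^{0,1}=\beta^{0,1}+\bar\partial U$ for a closed $1$-form $\beta$ and a distribution $U$ on $X$. On $\tilde X$ write $\beta=dh$. Then $h\circ g-h$ is constant and $T=2i\partial\bar\partial\im(h+U)$. Take $u=2\pi\im(h+U)$.
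\end{proof}

By (P1) and (P2), the plurisubharmonic functions on a blow-up are the pull-backs of those downstairs. So blowing up does not change $P_{bdy}$, and it is enough to compute this cone on minimal surfaces.

\begin{Def}
Let $\cF$ be a possibly singular holomorphic foliation, given locally by holomorphic $1$-forms $\omega$ with isolated zeros. A positive $(1,1)$-current $T$ is {\em foliated} if $T\wedge i\omega\wedge\bar\omega=0$. A curve $C$ is {\em invariant} if its integration current $[C]$ is foliated.
\end{Def}

\begin{Rem}\label{rem}
(i) A closed positive current which is foliated outside an invariant curve $Y$ is foliated. Indeed, the part of it carried by $Y$ is a combination of the components of $Y$ \cite[Ch.~III]{D}.

(ii) If $\cF$ is given on an open set by $\sum c_j\,dh_j/h_j$, with $c_j>0$ and $h_j$ holomorphic, then the curves $\{h_j=0\}$ are invariant. Indeed, the form has a simple pole with non-zero residue along each of their components.
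\end{Rem}

\section{Kato surfaces}

The construction and the normal forms recalled here come from \cite{Kato78}, \cite{Dl84}, \cite{Dl88}, \cite{DO99}, \cite{Fav00}.

Let $\Pi:B'\to B$ be a non-empty sequence of blow-ups of the unit ball $B\subset\C^2$. The first centre is the origin, and each further centre lies on the latest exceptional curve. Let $\sigma:\bar B\to B'$ be a holomorphic embedding with $\sigma(0)$ on the last exceptional curve. Gluing the two boundary components of $W=\bar B'\setminus\sigma(B)$ by $\sigma\circ\Pi$ gives a {\em minimal Kato surface} $X=X(f)$, where $f=\Pi\circ\sigma$. The exceptional curves give rise to the rational curves of $X$, whose sum we call $D$. There is no other curve on $X$, except for one elliptic curve on the {\em parabolic Inoue surfaces}.

The universal cover $\tilde X$ is a chain of copies $W_i$ of $W$, $i\in\Z$, with the outer boundary of $W_{i+1}$ glued to the inner boundary of $W_i$. The shift $g:W_i\to W_{i+1}$ generates $\pi_1(X)$. Let $N$ be the interior of $\bigcup_{i\ge0}W_i$. The maps $f^i\circ\Pi$ on the $W_i$ fit together to a holomorphic surjection $q:N\to B$ with
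$$q\circ g=f\circ q.$$
Capping $W_0\cup\dots\cup W_{k-1}$ with a ball by means of $\sigma$ gives an iterated blow-up of the origin. Its blowing-down map is $q$ outside the cap and sends the cap onto $f^k(B)$. By the Schwarz lemma the sets $f^k(B)$ shrink to $0$. So $q$ is biholomorphic over $B\setminus\{0\}$, and $q^{-1}(0)$ contains a lift of each component of $D$.

We replace $B$ by a small concentric ball $V$ and $N$ by $q^{-1}(V)$. We still have $f(V)\subset V$ and $\tilde X=\bigcup_kg^{-k}(N)$. In suitable coordinates on $V$ the map $f$ has one of the following forms. For each we name a domain $\Omega\supset V$ which $f$ maps to itself; $\Delta$ is the unit disc.

\begin{enumerate}
\item[(E)] {\it Enoki surfaces}, which include the parabolic Inoue surfaces. Here $D$ is a homologically trivial cycle of rational curves, and
$$f(z,w)=(\alpha z,\ z^sw+Q(z)),\qquad \Omega=\C^2,$$
with $0<|\alpha|<1$, $s\ge1$, and $Q$ a polynomial with $Q(0)=0$.
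\item[(I)] {\it Intermediate surfaces}. Here
$$f(z,w)=(z^p,\ \lambda z^sw+Q(z)),\qquad \Omega=\Delta\times\C,$$
with $p\ge2$, $s\ge1$, $\lambda\in\C^*$, and $Q$ a polynomial with $Q(0)=0$.
\item[(IH)] {\it Inoue-Hirzebruch surfaces}. Here
$$f(z,w)=(z^{a_{11}}w^{a_{12}},\ z^{a_{21}}w^{a_{22}}),\qquad\Omega=\{\phi<0\},$$
where $A=(a_{ij})$ is a product of matrices
$\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
in which the first one occurs, and $\phi$ is defined below.
\end{enumerate}
The normal forms impose further conditions on $Q$, which we shall not need. Let us write down the iterates of $f$.

In cases (E) and (I), with $\lambda=1$ in case (E), we have
$$f^n(z,w)=(z_n,\ d_nw+b_n),\qquad d_n=\prod_{k<n}\lambda z_k^s,\qquad b_{n+1}=\lambda z_n^sb_n+Q(z_n),$$
where $z_n$, $d_n$, $b_n$ depend only on $z$. On $\Omega$ we have $z_n\to0$. Hence $\lambda z_n^s$ and $Q(z_n)$ tend to $0$, and so
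\begin{equation}\label{skew}
z_n\to0,\qquad b_n\to0,\qquad |d_n|^{1/n}\to0.
\end{equation}

In case (IH), $A^2$ has positive entries and $\det A=\pm1$. By the Perron--Frobenius theorem the eigenvalues of $A$ are $\lambda>1$ and $\mu=\pm1/\lambda$. Moreover $\lambda$ has a left eigenvector $(\alpha,\beta)$ and a right eigenvector $e_1$ with positive entries; we normalise them by $(\alpha,\beta)e_1=1$. The vector $e_2=(\beta,-\alpha)^t$ spans the kernel of $(\alpha,\beta)$, so $Ae_2=\mu e_2$. Being an algebraic unit larger than $1$, the number $\lambda=a_{11}+a_{21}\beta/\alpha$ is irrational, and so is $\beta/\alpha$. Put
$$\phi=\alpha\log|z|+\beta\log|w|,\qquad\text{so that}\quad\phi\circ f=\lambda\phi.$$
Off the axes let $\ell=(\log|z|,\log|w|)^t$, and write $\ell=\phi\,e_1+\chi\,e_2$. Since $\ell\circ f=A\ell$, we get
\begin{equation}\label{mono}
\ell\circ f^n=\lambda^n\phi\,e_1+\mu^n\chi\,e_2.
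\end{equation}
The axes themselves are sent to the origin by $f^2$.

In all three cases it follows that $f^n\to0$ pointwise on $\Omega$. Let $\cS$ be the set of plurisubharmonic functions $u$ on $\Omega$ such that
$$u\circ f=u-c\qquad\text{for some }c\in\R.$$

\begin{Prop}\label{dictionary}
Each $u\in\cS$ defines a current $T_u\in P_{bdy}(X)$ whose lift to $N$ is $dd^c(u\circ q)$, and every current in $P_{bdy}(X)$ arises in this way. Each of $T_u$ and $dd^cu$ determines $u$ up to an additive constant. If $u$ is not constant, then $c>0$.
\end{Prop}

\begin{proof}
Given $u$, the function $\tilde u=u\circ q$ satisfies $\tilde u\circ g=\tilde u-c$ on $N$. This equation extends it to $\tilde X$, and Proposition \ref{potential} gives $T_u$. Conversely, let $\tilde u$ be a potential as in that proposition, with $\tilde u\circ g=\tilde u-c$. By (P2) and (P1), $\tilde u|_N=u\circ q$ for a plurisubharmonic $u$ on $V$. Then $u\circ f=u-c$ on $V$, and the functions $u\circ f^n+nc$ on $f^{-n}(V)$ extend $u$ to $\Omega$.

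If $T_u=T_{u'}$ or $dd^cu=dd^cu'$, then $u=u'+h$ on $V\setminus\{0\}$ with $h$ pluriharmonic, and $h$ extends to $V$ by Hartogs' theorem. The function $h\circ f-h$ is constant and vanishes at $0$. So $u$ and $u'$ have the same $c$, and $h=\lim h\circ f^n=h(0)$. Thus $u=u'+h(0)$ on $V$, and hence on $\Omega$.

If $c\le0$, then $u\le\limsup u\circ f^n\le u(0)$, and $u$ is constant by the maximum principle.
\end{proof}

\section{The main results}

\begin{Lem}\label{liouville}
Let $v$ be subharmonic on $\C$, or identically $-\infty$. Let $C\in\R$ and $R_n/n\to+\infty$. Suppose that, for all large $n$, we have $v\le Cn$ on the strip $\{|\re\tau|\le R_n\}$. Then $v$ is constant.
\end{Lem}

\begin{proof}
Let $m\in\R$ be an upper bound for $v$ on the imaginary axis. The three lines theorem \cite[\S2.3]{Ran95}, applied to each half of the strip, gives
$$v(\tau)\le m+\frac{Cn-m}{R_n}\,|\re\tau|\qquad\text{for }|\re\tau|\le R_n.$$
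Letting $n\to\infty$ we get $v\le m$ on $\C$. By Liouville's theorem for subharmonic functions, $v$ is constant.
\end{proof}

\begin{Lem}\label{leaves}
Let $u\in\cS$. In cases (E) and (I), $u$ depends only on $z$. In case (IH), $u$ is constant on each curve $\tau\mapsto(e^{\beta\tau}z,e^{-\alpha\tau}w)$ with $(z,w)\in\Omega$ and $zw\ne0$.
\end{Lem}

\begin{proof}
Let $\gamma:\C\to\Omega$ be holomorphic and let $R_n/n\to+\infty$. Suppose that, for large $n$, the map $f^n\circ\gamma$ sends the strip $\{|\re\tau|\le R_n\}$ into a fixed compact set $L\subset\Omega$. On that strip
$$u\circ\gamma=u\circ f^n\circ\gamma+nc\le\max_Lu+nc,$$
so $u\circ\gamma$ is constant by Lemma \ref{liouville}.

In cases (E) and (I), fix $z\ne0$ and take $\gamma(\tau)=(z,e^\tau)$ and $R_n=-\log|d_n|$. On the strip we have $|d_ne^\tau|\le1$. By \eqref{skew}, $R_n/n\to+\infty$ and we may take $L=\{|z|\le\frac12,\ |w|\le2\}$. Thus $u(z,w)=u(z,1)$ for $zw\ne0$, and everywhere by (P1).

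In case (IH), let $\gamma$ be the curve in the statement and take $R_n=\lambda^n$. Along $\gamma$ the function $\phi$ is a negative constant, and $\chi=\chi(z,w)+\re\tau$. So the last term of \eqref{mono} is bounded on the strips, independently of $n$. Hence $f^n\circ\gamma$ tends to $0$ uniformly on them, and we may take for $L$ a small closed ball about $0$.
\end{proof}

\begin{Th}\label{enoki}
Let $f$ be of type (E).

(a) The plurisubharmonic functions $u$ on $\C^2$ with $u\circ f=u+\log|\alpha|$ are the functions $\log|z|+\mathrm{const}$.

(b) On the Enoki surface $X(f)$ we have $P_{bdy}=\R_{\ge0}[D]$. Its modified K\"ahler rank is zero.
\end{Th}

\begin{proof}
The functions listed are solutions. If $u$ is any solution, then $u=u(z)$ by Lemma \ref{leaves}. So $u-\log|z|$ descends to a subharmonic function on the compact curve $\C^*/\alpha^{\Z}$, and it is constant. By Proposition \ref{dictionary}, $P_{bdy}$ is therefore a half-line. It contains $[D]$ because $D$ is homologically trivial.
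\end{proof}

{\em Notation.} For $a>0$ let $K_a$ be the set of continuous $a$-periodic functions $\psi:\R\to\R$ with $1+\psi'-\psi''\ge0$ in the sense of distributions. For $t<0$ put
$$v_\psi(t)=-\log(-t)-\psi(\log(-t)).$$
Every continuous function on $]-\infty,0[$ has this form for a unique continuous $\psi$, and $t^2v_\psi''(t)=(1+\psi'-\psi'')(\log(-t))$. So, for $\kappa>1$ and a real function $v$ on $]-\infty,0[$,
\begin{equation}\label{convex}
v\text{ is convex and }v(\kappa t)=v(t)-\log\kappa
\iff v=v_\psi,\ \psi\in K_{\log\kappa}.
\end{equation}
Such a $v$ tends to $-\infty$ at $-\infty$, so it is increasing. Setting $v(-\infty)=-\infty$, its composition with any negative plurisubharmonic function is plurisubharmonic.

\begin{Th}\label{intermed}
Let $f$ be of type (I).

(a) The plurisubharmonic functions $u$ on $\Delta\times\C$ with $u\circ f=u-\log p$ are the functions
$$u=-\log(-\log|z|)-\psi(\log(-\log|z|)),\qquad\psi\in K_{\log p}.$$

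(b) The map $r\,dd^cu\mapsto rT_u$, for these $u$ and $r\ge0$, is a bijection onto $P_{bdy}(X(f))$. The modified K\"ahler rank of $X(f)$ is one.
\end{Th}

\begin{proof}
The functions listed are solutions by \eqref{convex}. If $u$ is any solution, then $u=u(z)$ by Lemma \ref{leaves}. Since $u(z)=u(z^{p^n})+n\log p$, it is invariant under multiplication by all $p^n$-th roots of unity. These are dense in the unit circle, so upper semicontinuity gives $u(z')\ge u(z)$ whenever $|z'|=|z|$. By symmetry $u$ is radial. Hence $u=v(\log|z|)$ with $v$ convex, and \eqref{convex} gives (a).

The bijection in (b) follows from (a) and Proposition \ref{dictionary}. By the same proposition, $\psi=0$ and $\psi(x)=\epsilon\sin(2\pi x/\log p)$, for small $\epsilon>0$, give non-proportional currents.
\end{proof}

\begin{Th}\label{IH}
Let $f$ be of type (IH).

(a) The plurisubharmonic functions $u$ on $\{\phi<0\}$ with $u\circ f=u-\log\lambda$ are the functions
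$$u=-\log(-\phi)-\psi(\log(-\phi)),\qquad\psi\in K_{\log\lambda}.$$

(b) The map $r\,dd^cu\mapsto rT_u$, for these $u$ and $r\ge0$, is a bijection onto $P_{bdy}(X(f))$. The modified K\"ahler rank of $X(f)$ is one.
\end{Th}

\begin{proof}
The functions listed are solutions by \eqref{convex}. Let $u$ be any solution. Each curve of Lemma \ref{leaves} is dense in the level set of $\phi$ containing it: $\re\tau$ adjusts the moduli of the coordinates, and $\im\tau$ traces a dense line in the torus of arguments, because $\beta/\alpha$ is irrational. By semicontinuity, as above, $u=v\circ\phi$ off the axes for some function $v$. The function $u(z,1)=v(\alpha\log|z|)$ is subharmonic on $\Delta$, so $v$ is convex. Now \eqref{convex} and (P1) give (a). Part (b) follows as in Theorem \ref{intermed}.
\end{proof}

This completes the computation of the cones. In deducing Theorem \ref{foliated} we include, for completeness, the elliptic, Inoue and Hopf cases, which are due to Harvey and Lawson \cite{HL83}. The passage from exact to closed currents is that of \cite{Lam99'} and \cite{Tom08}.

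\begin{proof}[Proof of Theorem \ref{foliated}]
Suppose first that $X$ is minimal. For each class we give a foliation $\cF$ which satisfies (a) and leaves all curves invariant, apart from the elliptic curve of a parabolic Inoue surface.

{\em Kato surfaces.} Put $\phi=\log|z|$ in cases (E) and (I). In all cases let $\eta=2\partial\phi$ off the poles of $\phi$, so that $\eta$ is $dz/z$ or $\alpha\,dz/z+\beta\,dw/w$. As $f^*\eta$ is a non-zero constant multiple of $\eta$, the form $q^*\eta$ defines a foliation $\cF$ on $X$. By Remark \ref{rem}(ii) the curve $Y=\{\phi\circ q=-\infty\}$ is invariant, and hence so is $D$. Off $Y$, the function $\phi\circ q$ is locally the real part of a holomorphic first integral of $\cF$. Every $u\in\cS$ is a function of $\phi$, so $T_u$ is foliated by Remark \ref{rem}(i).

{\em Elliptic and Inoue surfaces.} In the elliptic case let $\cF$ be the fibration and $\theta$ the pull-back of an area form from the base. All curves lie in fibres, since $X$ is not algebraic. An Inoue surface has no curves and is a quotient of $\{\im z>0\}\times\C$ by a group acting on $z$ by real affine maps \cite{In74}. Here let $\cF$ be given by $dz$, and let $\theta=i\,dz\wedge d\bar z/(\im z)^2$. In both cases $\theta$ is closed, so for $T\in P_{bdy}$ the positive measure $T\wedge\theta$ has total mass zero. Thus $T$ is foliated, by Remark \ref{rem}(i) along the critical fibres.

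{\em Non-elliptic Hopf surfaces.} By \cite{Kod66}, $\tilde X=\C^2\setminus\{0\}$, and $\pi_1(X)$ is generated by
$$f(z,w)=(az+\epsilon w^m,\ bw),\qquad0<|a|\le|b|<1,\quad\epsilon(a-b^m)=0,$$
and a finite group of diagonal maps commuting with $f$. The flow
$$\Phi_\tau(z,w)=\bigl(|a|^\tau(z+\tau\epsilon w^m/a),\ |b|^\tau w\bigr),\qquad\tau\in\C,$$
commutes with $\pi_1(X)$ and defines a regular foliation $\cF$. It also commutes with $J=\mathrm{diag}(a/|a|,b/|b|)$, and $f=J\circ\Phi_1$.

Let $u$ be a potential of $T\in P_{bdy}$, with $u\circ f=u-c$, extended to $\C^2$ by (P2). Fix $x\ne0$ and put $v(\tau)=u(\Phi_\tau x)+c\re\tau$. For $|\im\tau|\le n^2$ and $k=n-\lfloor\re\tau\rfloor$, the point $f^k\Phi_\tau x=J^k\Phi_{\tau+k}x$ has norm $O(n^2|b|^n)$. Hence, for large $n$,
$$v(\tau)=u(f^k\Phi_\tau x)+c(k+\re\tau)\le\max_{\bar B}u+|c|(n+1).$$
Lemma \ref{liouville}, applied to $v(i\tau)$, gives $u\circ\Phi_\tau=u-c\re\tau$. So $T$ is foliated. As $b_2(X)=0$, all curves define exact currents and are therefore invariant.

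{\em Closed currents.} By Siu's theorem \cite[Ch.~III]{D}, a closed positive current is a sum $\sum c_j[C_j]+T'$, where $c_j\ge0$ and $T'$ is closed and positive, with Lelong numbers vanishing outside a countable set. Let $\omega$ be a Gauduchon form. By Demailly's regularisation theorem \cite{Dem92}, for each $\delta>0$ such a current $T'$ is $dd^c$-cohomologous to a smooth form $\theta_\delta\ge-\delta\omega$. Thus
$$0\le\int_X(\theta_\delta+\delta\omega)^2=\{T'\}^2+2\delta\int_XT'\wedge\omega+\delta^2\int_X\omega^2,$$
and $\{T'\}^2\ge0$. On a non-K\"ahler surface the intersection form is negative definite on the de Rham classes of closed real $(1,1)$-forms \cite[IV.2--3]{BHPV}. So $T'$ is exact, and (b) follows from (a) and the invariance of the curves.

{\em Blow-ups.} Near any $x\in X$ the foliation is given by a form as in Remark \ref{rem}(ii) with all $h_j(x)=0$. Indeed, at a regular point or on an elliptic surface there is a local holomorphic first integral. The only other points lift to $q^{-1}(0)$ on a Kato surface, and there $q^*\eta$ is such a form. Now let $\rho:\hat X\to X$ be a sequence of blow-ups. Pulling these forms back shows that all exceptional curves are invariant for $\rho^*\cF$. If $T$ is a positive exact (resp.\ closed) current on $\hat X$, then so is $\rho_*T$. By the minimal case $T$ is foliated off the exceptional curves, and by Remark \ref{rem}(i) it is foliated everywhere.
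\end{proof}

\end{document}
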